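# Free fall, tidal fields, and atom-interferometric redshift tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giulini showed that a three-pulse atom interferometer in a homogeneous gravitational field tests the universality of free fall (UFF) and not the universality of gravitational redshift (UGR). His argument and its later extensions prescribe the form of the atom's Lagrangian. In a homogeneous field some such assumption is necessary: I give a Lagrangian with exactly universal free fall and an anomalous phase. Tidal fields make the assumption superfluous. In a vacuum spacetime, every smooth Lagrangian that has the timelike geodesics as extremals is a constant multiple of proper time plus a closed one-form. The only exceptional spacetimes are the pp-waves and the B-metrics, and both classes really are exceptions. In all other vacuum fields, UFF therefore fixes the semiclassical phase of every interferometer that preserves the internal state, for any pulse sequence and to all orders in $1/c$. If the field is static and time reversal holds, UFF leaves room for exactly one UGR-violating constant per transition. The response of an arbitrary interferometer to this constant is computed.

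## 1. Introduction

The geometric description of gravity rests on several distinct empirical statements, collected in the Einstein Equivalence Principle. Two of them are UFF and UGR. Which one does an atom interferometer examine? Müller, Peters and Chu [2] read the phase of an atomic gravimeter as a redshift measurement at the Compton frequency. Giulini [1] and Wolf et al. [3] replied that it measures free fall only.

This reply is obtained by choosing a Lagrangian with a few free parameters and computing the phase. It leaves open whether some other Lagrangian could keep every free-fall trajectory and still change the phase. The question is a real one, because very different actions can have the same extremals, and the phase depends on the value of the action.

I shall settle this question for all smooth Lagrangians and all vacuum gravitational fields. The central result is Theorem 4.1, a sharp form of Schiff's conjecture for point particles. It extends the conclusion of [1] from one Lagrangian, one pulse sequence and a Newtonian homogeneous field to arbitrary Lagrangians, arbitrary pulse sequences and full General Relativity (GR). It also identifies exactly the vacuum fields in which free fall does not determine the action, and the homogeneous field is one of them.

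I first review earlier work and set up the phase calculation. I then prove the theorem and apply it to tests of UFF and UGR.

## 2. Some background

UFF says that the worldline of a freely falling test body is determined by an initial event and direction. UGR says that all clocks at rest in a weak potential $U$ run at the relative rate $1+U/c^2$. Its violation is described by replacing $U$ with $(1+\alpha)U$.

### 2.1 Atom interferometers and UGR

For the Lagrangian $\frac12m_i\dot z^2-m_gg_0z$, with three pulses of effective wave number $\kappa$ separated by times $T$, the phase shift found in [1] is

$$\Delta\phi=-\frac{m_g}{m_i}\,\kappa g_0T^2. \tag{2.1}$$

It deviates from its usual value only if the acceleration does. Wolf et al. [3] reached the same conclusion for quadratic Lagrangians. Loriani et al. [4] treated general closed pulse sequences in a linear potential. Di Pumpo et al. [5] showed, in a dilaton model to order $c^{-2}$, that closed single-level Bragg interferometers in a uniform field do not test UGR. Schemes that use internal transitions can do so [5–8]. Relativistically exact phases are known in flat spacetime [9].

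These arguments work with a given action. The negative ones also rely on cancellations that fail in inhomogeneous fields. There the propagation phase has been proposed as a redshift signal [10] and has been observed [11].

### 2.2 Schiff's conjecture and the inverse problem

Schiff [12] suggested that UFF implies the rest of the equivalence principle. This has been proved within a particular model [13], and Ni found an electromagnetic counterexample [14]. Nordtvedt [15] derived UGR from UFF by energy conservation, using the relation $E=mc^2$. Hohmann, Pfeifer and Wagner [16] determined when the motion given by a modified dispersion relation is independent of its mass parameter.

For point particles the issue is an inverse variational problem: which Lagrangians have the given geodesics as extremals? The answer is known if the competing Lagrangian is itself the length element of a metric. Hall and Lonie [17] showed that the geodesics of a non-flat vacuum spacetime determine its metric up to scale, except for pp-waves; see also [18].

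For general Lagrangians the basic tools are the Helmholtz conditions [19, 20], given for homogeneous Lagrangians in [21]. They yield uniqueness for generic equations of motion [20], but not for motion in one dimension [22] or in a central field [23]. Generic arguments therefore do not decide the most familiar gravitational fields. I know of no earlier classification for arbitrary Lagrangians in vacuum spacetimes.

## 3. Phase-shift calculation for arbitrary Lagrangians

Let $(M,g)$ be a smooth, connected, time-oriented four-dimensional spacetime of signature $(+,-,-,-)$, and write $|v|=\sqrt{g(v,v)}$. A *velocity range* is an open set $\mathcal A$ of future timelike vectors whose intersection $\mathcal A_x$ with each tangent space is a non-empty convex cone. Both $M$ and $\mathcal A$ may be small. For instance, $M$ may be a vacuum chamber and $\mathcal A$ the velocities below $1\,$m/s relative to it.

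A *Lagrangian* is a smooth function $F$ on $\mathcal A$ with $F(x,sv)=sF(x,v)$ for $s>0$. Every smooth $L(t,\vec x,d\vec x/dt)$ defines one through $F=\dot t\,L$. We assume no symmetry, no expansion in the velocities and no non-degeneracy.

**Definition 3.1.** $F$ *obeys UFF* if every geodesic arc with tangents in $\mathcal A$ solves its Euler–Lagrange equations. $F$ is *standard* if

$$F(x,v)=-mc\,|v|+a_x(v) \tag{3.1}$$

for a constant $m$ and a closed one-form $a$.

So obeying UFF means falling like a reference body that follows the geodesics of $g$. Standard Lagrangians clearly obey UFF.

We use the usual semiclassical phase [24, 25]. Each internal level $j$ of the atom has its own Lagrangian $F_j$. A *branch* consists of levels $j_0,\dots,j_K$, hypersurfaces $\Sigma_0,\dots,\Sigma_K$ and real functions $\varphi_0,\dots,\varphi_K$. Here $\varphi_0$ is the phase of the initial wave on $\Sigma_0$. For $i\ge1$, $\Sigma_i$ is the hypersurface swept out by the $i$-th pulse acting on the branch, and $\varphi_i$ is the phase which that pulse imprints.

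To a broken curve with vertices $x_i\in\Sigma_i$ that ends at the detection event $x_{K+1}$ we assign

$$\Theta=\sum_{i=0}^K\varphi_i(x_i)+\frac1\hbar\sum_{i=0}^K\int_{x_i}^{x_{i+1}}F_{j_i}. \tag{3.2}$$

The classical path is a critical point of $\Theta$. Varying the arcs gives free fall, and varying the vertices gives the photon recoils. An *interferometer* is a pair of branches I and II with the same initial wave, final level and detection event. Its phase shift $\Delta\phi$ is the difference of the two critical values. The paths need not close, and the same Lagrangian governs both paths and phases, as [1, 3] demand.

Suppose the Lagrangians and a classical path depend smoothly on a parameter $\zeta$. Since the path is critical,

$$\frac{d\Theta}{d\zeta}=\frac1\hbar\sum_i\int\frac{\partial F_{j_i}}{\partial\zeta}. \tag{3.3}$$

We first show that in a homogeneous field the conclusion drawn from (2.1) depends on the choice of Lagrangian. The following Lagrangian belongs to the classical family of [22].

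**Proposition 3.2.** *Let*

$$L=m\left(\tfrac12\dot z^2-g_0z+\zeta\Lambda\right),\qquad \Lambda=\tfrac1{24}\dot z^4+\tfrac12g_0z\dot z^2-\tfrac12g_0^2z^2 .$$

*Every solution of $\ddot z=-g_0$ is an extremal. For small $\zeta$ there are no other extremals in a given bounded range of $z$ and $\dot z$. Nevertheless the three-pulse interferometer with level-preserving pulses has the phase shift*

$$\Delta\phi=-\kappa g_0T^2\left(1-\tfrac16\zeta w^2\right)+O(\zeta^2),\qquad w=\hbar\kappa/m. \tag{3.4}$$

*Proof.* The Euler–Lagrange equation is

$$\left[1+\zeta\left(\tfrac12\dot z^2+g_0z\right)\right](\ddot z+g_0)=0,$$

which proves the first two claims.

As in [1], branch I receives the momentum $-\hbar\kappa$ at time $T$. Branch II receives $-\hbar\kappa$, $\hbar\kappa$, $-\hbar\kappa$ at times $0$, $T$, $2T$. Take a plane initial wave. At $\zeta=0$ the final position on each branch is a translate of the initial one. By the implicit function theorem, the paths therefore depend smoothly on $\zeta$.

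At $\zeta=0$ the phase shift is $-\kappa g_0T^2$ and the paths agree outside $[0,2T]$. Inside this interval they are $\bar z\pm\delta/2$, where $\ddot{\bar z}=-g_0$, and $\delta=wt$ on $[0,T]$ and $\delta=w(2T-t)$ on $[T,2T]$.

Expand the difference of the two integrals of $\Lambda$ in powers of $\delta$. The even orders cancel. The first order vanishes because $\bar z$ is an extremal of $\Lambda$ and $\delta$ vanishes at both ends. The third order is

$$\frac14\int_0^{2T}\left(\tfrac16\dot{\bar z}\,\dot\delta^3+\tfrac12g_0\,\delta\dot\delta^2\right)dt=\frac14\left(\frac16+\frac12\right)g_0w^3T^2=\frac16g_0w^3T^2 .$$

Now (3.3) gives (3.4). ∎

**Remark 3.3.** Equation (3.4) contains a factor of the kind postulated in [2]. It arises with unchanged free fall from a single action that is time-independent and even in the velocity. This does not contradict [1, 3], whose Lagrangians are quadratic. It shows that a model-independent argument must use the inhomogeneity of the field.

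## 4. UFF in a vacuum gravitational field

In this section $c=1$ and $g$ is Ricci-flat. A *pp-wave* is a vacuum metric with a non-zero parallel null vector field. This includes flat spacetime, and hence the homogeneous field.

We also need the vacuum metrics of Petrov type D that have the form

$$g=q_{AB}(x)\,dx^Adx^B+r(x)^2\gamma_{ij}(y)\,dy^idy^j, \tag{4.1}$$

where the two coordinate planes are the principal planes. Following Ehlers and Kundt [26, 27], we call (4.1) an *A-metric* if $\gamma$ is definite and a *B-metric* if $\gamma$ is Lorentzian. The Schwarzschild metric is an A-metric. In type D, vectors in the timelike principal plane will be called *radial*.

**Theorem 4.1.** *Let $(M,g)$ be a vacuum spacetime.*

*(a) Suppose that no open subset of $M$ is a pp-wave or a B-metric. Let $\mathcal A$ be a velocity range such that $\mathcal A_x$ contains a radial vector whenever $g$ is an A-metric near $x$. Then every Lagrangian on $\mathcal A$ that obeys UFF is standard.*

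*(b) Every pp-wave and every B-metric carries a non-standard Lagrangian that obeys UFF and is smooth on all future timelike vectors.*

**Remark 4.2.** Let $I=\Psi_{ABCD}\Psi^{ABCD}$ be the quadratic invariant of the Weyl spinor. It vanishes for pp-waves. For B-metrics it is independent of $y$, and so is constant along both principal null directions. The hypothesis on $g$ in (a) therefore holds if, at a dense set of points, $I$ varies along some principal null direction.

The Schwarzschild and Kerr metrics have this property at every point, since $I\propto(r-ia\cos\theta)^{-6}$. On compact regions, so do all vacuum metrics sufficiently $C^3$-close to them. The hypothesis also holds for every metric that is of type I on a dense set.

**Remark 4.3.** The hypothesis on $\mathcal A$ holds for the full timelike cone. In the Schwarzschild exterior it holds as soon as $\mathcal A$ contains the velocities of the static observers. It cannot be omitted: the angular length $\sqrt{-\gamma(\dot y,\dot y)}$ obeys UFF and is smooth on non-radial vectors. A Newtonian counterpart of this ambiguity appears in [23].

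The proof has two stages. A non-standard Lagrangian produces an eigenvector of the tidal field that is parallel along geodesics. We then determine the vacuum fields that have such an eigenvector.

### 4.1 What UFF says about the Hessian

For tensors depending on $(x,v)$, let $\partial_a=\partial/\partial v^a$. Let $\nabla_a$ be the covariant derivative in which $v$ is parallel transported. These two operators commute, and $D=v^a\nabla_a$ differentiates along geodesics.

Put $p_a=\partial_aF$ and $h_{ab}=\partial_a\partial_bF$. Homogeneity gives $h(v,\cdot)=0$. So $h=\langle H\cdot,\cdot\rangle$ for a self-adjoint operator $H$ on $v^\perp$, where $\langle\cdot,\cdot\rangle=-g$ is positive definite. The *tidal operator* $EX=R(X,v)v$ is also self-adjoint on $v^\perp$.

The first part of the next lemma is a version of the Helmholtz conditions [21].

**Lemma 4.4.** *If $F$ obeys UFF, then $DH=0$ and $[H,E]=0$. If moreover $H$ is everywhere a multiple of the identity, then $F$ is standard.*

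*Proof.* UFF reads $Dp_a=\nabla_aF$, as one sees in normal coordinates. Applying $\partial_b$ gives

$$Dh_{ab}+\nabla_bp_a-\nabla_ap_b=0 .$$

The symmetric part says that $Dh=0$, and the skew part that $\nabla_{[a}p_{b]}=0$.

The Ricci identity for $p$ is

$$([\nabla_X,\nabla_Y]p)(Z)=-p(R(X,Y)Z)-h(R(X,Y)v,Z).$$

Sum it cyclically over $X,Y,Z$. The left side drops out because $\nabla_{[a}p_{b]}=0$, and the first term on the right drops out by the Bianchi identity. Setting $Z=v$ in the remainder gives $h(EX,Y)=h(EY,X)$. This is $[H,E]=0$.

Now suppose $h=\lambda h^{(0)}$, where $h^{(0)}$ is the Hessian of $-|v|$. Third derivatives are symmetric, so

$$(\partial_X\lambda)\,h^{(0)}(Y,Y)=(\partial_Y\lambda)\,h^{(0)}(X,Y).$$

Choosing $Y\neq0$ orthogonal to $v$ and $X$ gives $\partial_X\lambda=0$. Hence $\lambda$ depends only on $x$, and $Dh=0$ makes it a constant $m$. The function $F+m|v|$ has zero Hessian, so it is a one-form $a$. Its Euler–Lagrange equations give $da(v,\cdot)=0$ for an open set of $v$, so $da=0$. ∎

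Call a field of directions in $v^\perp$ *parallel* if a unit vector spanning it is annihilated by $D$. A *parallel tidal axis* is a smooth unit field $n(x,v)\in v^\perp$, defined on a non-empty open set $\mathcal B$ of timelike vectors, such that

$$Dn=0,\qquad En=\mu n \tag{4.2}$$

for some function $\mu$. By Lemma 4.4, a simple eigenvalue of $H$ at $(x,v)$ yields a parallel tidal axis near $(x,v)$. A self-adjoint operator in three dimensions that is not a multiple of the identity always has a simple eigenvalue.

**Lemma 4.5.** *Let $n$ be a parallel tidal axis and let $x$ lie beneath $\mathcal B$. Then at least one of the following holds at $x$.*

*(α) $[E,DE]=0$ for all $v$.*

*(β) On a non-empty open subset of $\mathcal B_x$, $\mu$ agrees with a quadratic form in $v$. This form is an eigenvalue of $E$ on $v^\perp$ for every timelike $v$.*

*Proof.* Differentiating (4.2) gives $(DE)n=(D\mu)n$. Hence $C=[E,DE]$ annihilates $n$. The operator $C$ is skew and polynomial in $v$.

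Suppose it does not vanish identically. On a dense open set of timelike $v$, its kernel in $v^\perp$ is then spanned by the polynomial vector $\xi^a=\varepsilon^{abcd}v_bC_{cd}$. So $E\xi=\mu\xi$ on a non-empty open subset of $\mathcal B_x$. There $\mu$ is a rational function of $v$, homogeneous of degree two.

This rational function is a root of the characteristic polynomial of $E$ on $v^\perp$, which is monic with coefficients in $\mathbb R[v]$. Since $\mathbb R[v]$ has unique factorisation, the root is a polynomial. ∎

### 4.2 Some background from GR

We use the following standard facts [26, Chs. 3, 4, 7].

Let $(o,\iota)$ be a normalised spinor dyad with null vectors $k=o\bar o$ and $l=\iota\bar\iota$ and Weyl components $\Psi_0,\dots,\Psi_4$. For the observer $(k+l)/\sqrt2$, the tidal operator is $\operatorname{Re}Q$, where

$$Q=\begin{pmatrix}\Psi_2-\frac12(\Psi_0+\Psi_4)&\frac i2(\Psi_4-\Psi_0)&\Psi_1-\Psi_3\\[2pt] \frac i2(\Psi_4-\Psi_0)&\Psi_2+\frac12(\Psi_0+\Psi_4)&i(\Psi_1+\Psi_3)\\[2pt] \Psi_1-\Psi_3&i(\Psi_1+\Psi_3)&-2\Psi_2\end{pmatrix}. \tag{4.3}$$

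A convention-dependent overall sign plays no role and is suppressed. The same formula gives $DE$ if the Weyl spinor is replaced by its derivative along the observer.

The Petrov types with a simple principal spinor are I, II and III. The others are D, N and O.

The Goldberg–Sachs theorem states that, in vacuum, a spinor field satisfying $o^Ao^B\nabla_{AA'}o_B=0$ is a repeated principal spinor.

### 4.3 Vacuum fields with a parallel tidal axis

**Lemma 4.6.** *Beneath a parallel tidal axis, the Petrov type is D, N or O.*

*Proof.* Suppose there is a simple principal spinor at some point beneath $\mathcal B$. It extends to a smooth field $o$ of simple principal spinors nearby. Fix any point of that neighbourhood and complete $o$ to a dyad. Put $o(z)=o+z\iota$, with null vector $k(z)$, and

$$P(z)=\Psi_{ABCD}\,o(z)^Ao(z)^Bo(z)^Co(z)^D .$$

Then $P(0)=0$ and $P'(0)\ne0$. In the dyad $(o(z),\iota)$ we have $\Psi_0=P$, $\Psi_1=P'/4$ and $\Psi_2=P''/12$.

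For the observer $u_s=(sk(z)+s^{-1}l)/\sqrt2$, each $\Psi_i$ in (4.3) is multiplied by $s^{2-i}$. Let $P(z)\ne0$ and $s\to\infty$. Two eigenvalues of $E(u_s)$ are then $\pm\frac12s^2|P|+O(s)$. The third is the determinant divided by their product, and it tends to

$$-2\operatorname{Re}\left(\Psi_2-\frac{\Psi_1^2}{\Psi_0}\right)=-2\operatorname{Re}\left(\frac{P''}{12}-\frac{P'^2}{16P}\right). \tag{4.4}$$

*Alternative (β) is impossible.* If it held, we would have $\mu(u_s)=\frac12s^2\mu(k(z))+O(1)$. Comparison with the three eigenvalues gives

$$\mu(k(z))\left[\mu(k(z))^2-|P(z)|^2\right]=0 .$$

Both factors are polynomials in $\operatorname{Re}z$ and $\operatorname{Im}z$, so one of them vanishes identically.

The second factor cannot vanish identically. A smooth real function that vanishes at $z=0$ is $O(|z|^2)$ along some line, whereas $|P(z)|\sim|P'(0)||z|$.

If the first factor vanishes, the quadratic form $\mu$ vanishes on the null cone, so $\mu=\mu_0\,g(v,v)$. Then (4.4) equals $\mu_0$ wherever $P(z)\neq0$. But (4.4) is the real part of a rational function with a pole at $z=0$, so it is not constant.

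*Alternative (α) is impossible as well.* By the previous step, (α) holds throughout the neighbourhood. Define

$$\dot P(z,\bar z)=k(z)^a\,(\nabla_a\Psi_{BCDE})\,o(z)^Bo(z)^Co(z)^Do(z)^E .$$

The leading terms of $E(u_s)$ and $DE(u_s)$ are of order $s^2$ and $s^3$. They are the traceless $2\times2$ blocks of (4.3) built from $P$ and from $\dot P$. These blocks commute exactly when $\bar P\dot P$ is real. So (α) gives

$$\bar P\,\dot P=P\,\overline{\dot P}.$$

This is a polynomial identity, in which $z$ and $\bar z$ may be treated as independent. Putting $z=0$ shows that $\dot P(0,\bar z)=0$ for all $\bar z$, that is,

$$o^Ao^Bo^Co^Do^E\,\nabla_{AA'}\Psi_{BCDE}=0 .$$

Now differentiate the identity $\Psi_{BCDE}o^Bo^Co^Do^E=0$. Because $o$ is simple, $\Psi_{BCDE}o^Bo^Co^D$ is a non-zero multiple of $o_E$. We obtain $o^Ao^E\nabla_{AA'}o_E=0$. By the Goldberg–Sachs theorem $o$ is repeated, a contradiction. ∎

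**Lemma 4.7.** *If the type is N beneath a parallel tidal axis, then some open subset is a pp-wave.*

*Proof.* Locally there are a null field $k$ and orthonormal spacelike fields $e,f\perp k$ such that the curvature tensor is $(k\wedge e)^{\otimes2}-(k\wedge f)^{\otimes2}$. In particular $R(X,Y)k=0$.

The eigenvalues of $E$ on $v^\perp$ are $\pm g(k,v)^2$ and $0$, so they are distinct. The corresponding eigenvectors are

$$n_e=g(k,v)e-g(e,v)k,\qquad n_f=g(k,v)f-g(f,v)k,$$

and the projection of $k$ to $v^\perp$. One of these three directions is parallel on an open set. We show that in each case $\nabla k=\beta\otimes k$ for a one-form $\beta$.

Suppose the projection of $k$ is parallel. Then $\nabla_vk$ lies in the span of $v$ and $k$. It is also orthogonal to $k$, so it is a multiple of $k$. By linearity this holds for all $v$.

Suppose $n_e$ is parallel; the case of $n_f$ is the same. Then $Dn_e$ is orthogonal to $k$ and to $f$. These two conditions read

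$$g(\nabla_vk,e)=0,\qquad g(k,v)\,g(\nabla_ve,f)=g(e,v)\,g(\nabla_vk,f).$$

They are polynomial in $v$ and so hold for all $v$. The linear forms $g(k,\cdot)$ and $g(e,\cdot)$ are independent. Hence there is a function $\tau$ with

$$\nabla_vk=\beta(v)k-\tau g(k,v)f,\qquad g(\nabla_ve,f)=\tau g(e,v).$$

It follows that

$$g(\nabla_X\nabla_Yk,e)=-g(\nabla_Yk,\nabla_Xe)=\tau^2g(e,X)g(k,Y),$$

and therefore

$$0=g(R(X,Y)k,e)=\tau^2\left[g(e,X)g(k,Y)-g(e,Y)g(k,X)\right].$$

So $\tau=0$.

Finally, $0=R(X,Y)k=d\beta(X,Y)k$. Thus $\beta$ is closed, and locally a rescaling of $k$ is parallel. ∎

For type D we need some notation. Let $V_1$ and $V_2$ be the timelike and spacelike principal planes. Regard their area forms $Y_1,Y_2$ as endomorphisms. Write $v=v_1+v_2$ and

$$\rho_1=g(v_1,v_1),\qquad\rho_2=-g(v_2,v_2).$$

For non-radial timelike $v$, an orthogonal basis of $v^\perp$ is

$$n_0=\rho_2v_1+\rho_1v_2,\qquad n_1=Y_1v,\qquad n_2=Y_2v .$$

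The squared lengths of $n_1$ and $n_2$ are $\rho_1$ and $\rho_2$.

Let $\psi=\psi_1+i\psi_2\neq0$ be the value of $\Psi_2$ in a principal dyad. With suitable orientations, the covariant form of (4.3) is

$$E=\operatorname{Re}\left\{\psi\left[g(v,v)\,\mathbb 1-3(n_1+in_2)\otimes(n_1+in_2)\right]\right\}.$$

So $n_0$ is an eigenvector with eigenvalue $\psi_1g(v,v)$. On the span of $n_1$ and $n_2$, in the normalised basis,

$$E=\psi_1g(v,v)\,\mathbb 1-3\begin{pmatrix}\psi_1\rho_1&-\psi_2\sqrt{\rho_1\rho_2}\\-\psi_2\sqrt{\rho_1\rho_2}&-\psi_1\rho_2\end{pmatrix}. \tag{4.5}$$

The displayed matrix has determinant $-|\psi|^2\rho_1\rho_2<0$. Hence the three eigenvalues of $E$ are distinct. If $\psi$ is real, the eigenvectors are $n_0$, $n_1$ and $n_2$.

**Lemma 4.8.** *Let $g$ be of type D, and consider non-empty open sets of non-radial timelike vectors.*

*(i) The direction of $n_0$ is not parallel on any such set.*

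*(ii) If the direction of $n_1$ is parallel on such a set, then $g$ is locally a B-metric beneath it. If that of $n_2$ is parallel, then $g$ is locally an A-metric beneath it.*

*(iii) Beneath a parallel tidal axis, $\psi$ is real.*

*Proof.* (i) Let $Jv=v_1-v_2$. Since $J^2=1$, each $\nabla_XJ$ interchanges $V_1$ and $V_2$. It is also self-adjoint.

If $n_0$ is parallel, so is the plane spanned by $v_1$ and $v_2$. Then $(\nabla_vJ)v$ lies in that plane, which means

$$(\nabla_vJ)v_2\wedge v_1=0,\qquad(\nabla_vJ)v_1\wedge v_2=0 .$$

These polynomial identities hold for all $v$. Separating them by degree in $v_1$ and $v_2$ gives

$$(\nabla_{v_1}J)v_1=(\nabla_{v_2}J)v_2=0,\qquad(\nabla_{v_1}J)v_2\wedge v_1=0 .$$

By self-adjointness, $g((\nabla_{v_1}J)v_2,v_1)=g(v_2,(\nabla_{v_1}J)v_1)=0$. So $(\nabla_{v_1}J)v_2$ is both proportional and orthogonal to $v_1$. It vanishes for non-null $v_1$, and hence for all $v_1$. Self-adjointness now gives $\nabla_{v_1}J=0$. In the same way $\nabla_{v_2}J=0$.

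The metric is thus locally a product of two surfaces. A Ricci-flat product of surfaces is flat, contrary to $\psi\ne0$.

(ii) Let $Y$ be the area form in question, $V$ its plane and $W=V^\perp$. Write $v=w+y$ with $w\in W$ and $y\in V$. The hypothesis gives $(\nabla_vY)v\wedge Yv=0$, again for all $v$. Since $Y$ is a simple two-form of unit norm, each $\nabla_XY$ interchanges $V$ and $W$.

The $W$-component of $(\nabla_vY)v$ is $(\nabla_{w+y}Y)y$, and it must vanish. Hence $(\nabla_wY)y=0$, and by skew-symmetry $\nabla_wY=0$. So $W$ is integrable with totally geodesic leaves.

Extend $w$ to a section of $W$. The $V$-component is $(\nabla_yY)w=-Y\nabla_yw$, and it must be proportional to $Yy$. The $V$-part of $\nabla_yw$ is therefore proportional to $y$ for every $y$. By linearity it equals $\theta(w)y$ for a one-form $\theta$. In particular $g(\nabla_yy',w)=-\theta(w)g(y,y')$ is symmetric in $y,y'$, so $V$ is integrable.

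Take coordinates $(x^A,y^i)$ adapted to $W$ and $V$. The two properties just found read

$$\partial g_{AB}/\partial y^i=0,\qquad\partial g_{ij}/\partial x^A=2\theta_Ag_{ij}.$$

So $g$ has the form (4.1), except that $r$ may also depend on $y$. The mixed Ricci components of such a metric are $R_{Ai}=-\partial^2\ln r/\partial x^A\partial y^i$. They vanish, so $r$ factorises, and its $y$-dependent factor can be absorbed in $\gamma$. Finally, $\gamma$ is Lorentzian if $V=V_1$ and definite if $V=V_2$.

(iii) Suppose $\psi_2\neq0$ somewhere beneath $\mathcal B$. Shrink $\mathcal B$ to a connected set of non-radial vectors beneath which $\psi_2\neq0$. By (i), $\mu$ is one of the two eigenvalues of (4.5).

If (β) held at some point, the discriminant

$$\psi_1^2(\rho_1+\rho_2)^2+4\psi_2^2\rho_1\rho_2$$

would be the square of a real quadratic form. That form is unique up to sign. It is therefore invariant under the connected group of boosts of $V_1$ and rotations of $V_2$, and so equals $b_1\rho_1+b_2\rho_2$. Comparing coefficients gives $b_1^2=b_2^2=\psi_1^2$ and $b_1b_2=\psi_1^2+2\psi_2^2$. This is impossible for $\psi_2\ne0$.

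So (α) holds throughout, and $DE$ is diagonal in an orthonormal eigenbasis $(e_i)$ of $E$, with eigenvalues $\mu_i$. For $i\neq j$,

$$(\mu_j-\mu_i)\langle e_i,De_j\rangle=\langle e_i,(DE)e_j\rangle=0 .$$

All three eigendirections are thus parallel. This contradicts (i). ∎

### 4.4 Proof of Theorem 4.1

(a) Suppose $F$ obeys UFF and is not standard. By Lemma 4.4 there is a non-empty open set $\mathcal B\subset\mathcal A$ on which $H$ has a simple eigenvalue. It carries a parallel tidal axis.

By Lemma 4.6 we may shrink $\mathcal B$ so that the type beneath it is constantly D, N or O. Type O is flat, and type N leads to a pp-wave by Lemma 4.7. Both are excluded. By Lemma 4.8 and the exclusion of B-metrics, we may shrink $\mathcal B$ further so that its projection $U\subset M$ is an A-metric with real $\psi$.

Consider now all non-radial $v\in\mathcal A$ over $U$. Since $[H,E]=0$ and $E$ has distinct eigenvalues, $H$ is diagonal in the basis $n_0,n_1,n_2$. If its eigenvalues on $n_0$ and $n_1$ differed somewhere, one of them would be simple. Then $n_0$ or $n_1$ would be parallel nearby. Lemma 4.8 and the hypothesis exclude both possibilities. Hence

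$$h=\lambda h^{(0)}+\nu h^{(1)},$$

where $h^{(1)}$ is the Hessian of $\sqrt{\rho_2}$. The form $h^{(1)}$ annihilates $v$, $n_0$ and $n_1$, and it takes the value $\rho_2^{-1/2}$ on the unit vector along $n_2$. The coefficients $\lambda,\nu$ are smooth and homogeneous of degree zero.

The vertical derivatives of $h$, $h^{(0)}$ and $h^{(1)}$ are totally symmetric. Hence so is

$$S(X,Y,Z)=(\partial_X\lambda)\,h^{(0)}(Y,Z)+(\partial_X\nu)\,h^{(1)}(Y,Z).$$

For $i\ne j$ we have $S(n_j,n_i,n_j)=0$, and therefore $S(n_i,n_j,n_j)=0$. The cases $j=0$ and $j=1$ show that $\partial\lambda=0$. The case $j=2$ then shows that $\nu$ has zero derivative along $n_0$ and $n_1$. It also has zero derivative along $v$, and these three vectors span $V_1\oplus\mathbb Rv_2$.

Choose a radial $u\in\mathcal A_x$. By convexity, the segment $v(s)=u+s(v-u)$, $0\le s\le1$, lies in $\mathcal A_x$. For $s>0$ it is non-radial and tangent to $V_1\oplus\mathbb Rv_2$, so $\lambda$ and $\nu$ are constant along it. On the fixed unit vector along $n_2$, the form $h$ at $v(s)$ takes the value

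$$\frac{\lambda}{|v(s)|}+\frac{\nu}{s\sqrt{\rho_2(v)}} .$$

This stays bounded as $s\to0$, because $F$ is smooth at $u$. So $\nu=0$.

Thus $H$ is a multiple of the identity at all non-radial vectors over $U$. This contradicts the choice of $\mathcal B$.

(b) On a pp-wave with parallel future null vector $k$, take $F=g(v,v)/g(k,v)$. Related Lagrangians are studied in [28]. Here $\nabla_aF=0$ identically, so $Dp_a=0=\nabla_aF$, and $F$ obeys UFF.

On a B-metric, take $F=\sqrt{\gamma(\dot y,\dot y)}$. It is smooth on timelike vectors because $q$ is negative definite. It obeys UFF because geodesics of a warped product project to reparametrised geodesics of the fibre [29, Ch. 7].

These two Hessians have ranks two and one. A standard Lagrangian has a Hessian of rank three or zero. ∎

**Remark 4.9.** The exceptions are not an artefact of degeneracy. Adding a small multiple of either example to $-m|v|$, with $m>0$, gives a non-standard Lagrangian with positive definite $H$ on any given compact set of events and directions. Its extremals there are exactly the geodesics.

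## 5. Interferometry of freely falling atoms

We restore $c$. Throughout this section $(M,g)$ and $\mathcal A$ satisfy the hypotheses of Theorem 4.1(a), and every level's Lagrangian $F_j$ obeys UFF.

### 5.1 Atom interferometers testing UFF

**Theorem 5.1.** *Let $M$ be simply connected. There are constants $m_j$ and smooth functions $\chi_j$ on $M$, independent of the experiment, with the following property. Every interferometer has exactly the classical paths and phase shift that GR predicts for the masses $m_j$, after the replacements*

$$\varphi_0\to\varphi_0-\chi_{j_0},\qquad\varphi_i\to\varphi_i-(\chi_{j_i}-\chi_{j_{i-1}})\quad(i\ge1). \tag{5.1}$$

*In particular, suppose no pulse changes the internal level. Then the phase shift is the one predicted by GR for the same pulses and the same initial velocity field.*

*Proof.* Theorem 4.1 gives $F_j=-m_jc|v|+\hbar\,d\chi_j(v)$. The second term contributes to (3.2) the amount

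$$\sum_{i=0}^K\left[\chi_{j_i}(x_{i+1})-\chi_{j_i}(x_i)\right]=\chi_{j_K}(x_{K+1})-\chi_{j_0}(x_0)-\sum_{i=1}^K(\chi_{j_i}-\chi_{j_{i-1}})(x_i).$$

The first term on the right is not varied and is common to both branches. The others produce (5.1). This identity holds for all broken curves, so the critical points and the differences of critical values agree.

The initial momentum exceeds that of GR by $\hbar\,d\chi_{j_0}$. So the replacement of $\varphi_0$ gives the GR wave with the same initial velocities. For level-preserving pulses the other replacements are trivial. ∎

**Remark 5.2.** The theorem covers large momentum transfer, open geometries, and rotating or time-dependent fields. It also covers the gravitational Aharonov–Bohm arrangements of [10, 11], in which the propagation phase does not cancel. Suppose a single-level experiment of any of these kinds disagreed with GR for every value of the atomic mass. Then no Lagrangian whatever could explain the result without violating UFF somewhere in $\mathcal A$. The violation need not occur on the two paths themselves.

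### 5.2 Atom interferometers testing UGR

The functions $\chi_j$ are all the freedom that UFF leaves for redshift violations. Under the usual symmetry assumptions they reduce to constants.

Let $g$ be static, with Killing time $t$ normalised to the proper time at a reference position $\vec x_0$. Write $L_j$ for the Lagrangian with respect to $t$. If two levels are held on a common worldline, their relative phase advances at the rate $(L_1-L_2)/\hbar$. This is the rate of a clock based on that transition. Let $\omega\ne0$ be its value for an atom at rest at $\vec x_0$.

**Theorem 5.3.** *Suppose that $\mathcal A$ and the $L_j$ are invariant under time translation and under reversal of the spatial velocity. Then*

$$L_j=-m_jc^2\,\frac{d\tau}{dt}-\epsilon_j \tag{5.2}$$

*with constants $m_j$ and $\epsilon_j$, where $\tau$ is proper time. Conversely, every Lagrangian (5.2) obeys UFF. Define $\alpha$ by*

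$$1+\alpha=\frac{(m_2-m_1)c^2}{\hbar\omega}. \tag{5.3}$$

*(i) On every worldline, the clock rate is exactly*

$$\omega\left[1+(1+\alpha)\left(\frac{d\tau}{dt}-1\right)\right]. \tag{5.4}$$

*(ii) Consider an interferometer that starts in level 1 and whose classical paths depend smoothly on $\alpha$. Keep $\omega$, the pulses, the initial wave and the Lagrangians of all levels other than 2 fixed. Then*

$$\frac{d\,\Delta\phi}{d\alpha}=-\omega\left[\int_{\mathrm I,2}(d\tau-dt)-\int_{\mathrm{II},2}(d\tau-dt)\right], \tag{5.5}$$

*where the integrals extend over the parts of the two branches spent in level 2.*

*Proof.* In (3.1) the term $|v|$ is even in the spatial velocity. So the spatial components of $a$ vanish. Since $a$ is closed and time-independent, it equals $-\epsilon_j\,dt$ with constant $\epsilon_j$. This proves (5.2), and the converse is immediate.

At $\vec x_0$ we have $\hbar\omega=(m_2-m_1)c^2+\epsilon_2-\epsilon_1$. With (5.3) this gives $\epsilon_2-\epsilon_1=-\alpha\hbar\omega$. Hence

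$$L_2=L_1-\hbar\omega\left[1+(1+\alpha)\left(\frac{d\tau}{dt}-1\right)\right].$$

This is (5.4), and (3.3) gives (5.5). ∎

**Remark 5.4.** For a clock at rest, (5.4) shows that $\alpha$ is the usual UGR parameter. It is the only redshift violation compatible with UFF, and it affects kinematic and gravitational time dilation equally. By (5.3), UGR holds everywhere for a transition as soon as $\hbar\omega=(m_2-m_1)c^2$ holds at one place. This is the relation assumed in Nordtvedt's argument [15].

That rest energy may be independent of inertial and gravitational mass was emphasised by Zych and Brukner [30]. The new point is that, given UFF, no other violation can occur.

**Remark 5.5.** Formula (5.5) contains the transition frequency and not the Compton frequency. It gives an exact criterion for first-order sensitivity to $\alpha$: the time dilation accumulated in level 2 must differ between the two branches.

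As an example take the Raman interferometer of [1, 2], with recoils as in Proposition 3.2. To leading order, $d\tau/dt-1=(g_0z-\frac12\dot z^2)/c^2$. Branch II is in level 2 during $[0,T]$, where $z=z_0+ut-\frac12g_0t^2$ for some $u$. Branch I is in level 2 during $[T,2T]$, on the same parabola raised by $wT$. The bracket in (5.5) is therefore

$$\frac{2g_0uT^2-2g_0^2T^3+g_0wT^2}{c^2}=\frac{2g_0\bar vT^2}{c^2},$$

where $\bar v=u+w/2-g_0T$ is the mean velocity of the two branches at time $T$. Up to the ordering of the branches, this is the time-dilation term found by Roura [8].

Relative to $-\kappa g_0T^2$, the phase thus changes by $\alpha\cdot2\omega\bar v/(\kappa c^2)$. For caesium, $\omega\approx5.8\times10^{10}\,\mathrm s^{-1}$ and $\kappa\approx1.5\times10^7\,\mathrm m^{-1}$. With $\bar v=1\,$m/s the relative change is about $10^{-13}\alpha$, whereas the interpretation of [2] requires a relative change of $\alpha$.

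## 6. Conclusion

The conclusion of [1], that a single-level atom interferometer tests UFF and is not an independent test of UGR, holds for every smooth Lagrangian and every pulse sequence in the vacuum fields of Theorem 4.1(a). These include the Schwarzschild and Kerr fields and all small vacuum perturbations of them. The reason is that tidal fields make free fall determine the action up to a mass and a closed one-form. Among vacuum fields this fails exactly for pp-waves and B-metrics, and in particular for the homogeneous field in which the question has mostly been discussed.

Internal transitions do give access to something beyond UFF. In a static field with time-reversal symmetry it is one constant per transition, with the response (5.5).

These results have two limits. They concern the semiclassical phase of atoms whose levels move as spinless point particles. They also assume that UFF holds exactly on an open set of positions and velocities. Turning a finite experimental bound on UFF into a numerical bound on phase anomalies would require a stability version of Theorem 4.1, which I have not proved.
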